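\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[letterpaper,centering]{geometry}
\usepackage{lmodern}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{question}[thm]{Question}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbf{A}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\sm}{\mathrm{sm}}

\begin{document}

\title[Arithmetic purity via weighted lines]
{Arithmetic purity of strong approximation for toric varieties via weighted lines}
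\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Wei, Xu and Zhu proved that a smooth toric variety over a number field without
non-constant regular functions satisfies strong approximation with algebraic
Brauer--Manin obstruction at all places, even after a closed subset of codimension
at least $2$ is removed. We give a short proof whose only arithmetic inputs are
Poitou--Tate duality and weak approximation for affine space and for $\PP^1$.
\end{abstract}

\maketitle

\section{Introduction}

Removing a divisor from a smooth variety over a number field does no harm to weak
approximation, but it can destroy strong approximation. Wittenberg asked in
\cite[Question 2.11]{Wit18} whether smaller closed subsets can always be removed.

\begin{question}
Does strong approximation off a given finite set of places pass from a smooth variety
to every open subset whose complement has codimension at least $2$?
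\end{question}

This property is called arithmetic purity. It was established for affine spaces by Cao
and Xu \cite{CX18a} and by Wei \cite{Wei21}, and for many simply connected groups in
\cite{CLX19} and \cite{CH20}. For toric varieties the Brauer--Manin obstruction has to
be taken into account. Wei \cite{Wei21} treated those whose geometric units are
constant, with one place omitted. With no place omitted, Chen \cite{Chen24} proved
purity for smooth proper toric varieties, and Santens \cite{San26} obtained strong
approximation for toric varieties with only constant functions by counting integral
points. Wei, Xu and Zhu then proved the following common generalization
\cite[Theorem 1.2]{WXZ26}, of which we give a simpler proof.

\begin{thm}\label{main}
Suppose that $k$ is a number field, that $X$ is a smooth toric $k$-variety with
$H^0(X,\OO_X)=k$, and that $U\subset X$ is open with
$\mathrm{codim}(X\setminus U,X)\geq 2$. Then $U(k)$ is dense in $U(\A_k)^{\Br_1(U)}$.
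\end{thm}

We know of two earlier proofs, and each reduces the theorem to a known case of
arithmetic purity. The one in \cite{WXZ26} passes through a toric compactification, a
simplicial refinement, a weighted projective space and relative strong approximation for
tori, and ends with Chen's purity theorem for $\PP^n$. The shorter one, by Wang
\cite{Wang26}, starts from Cox's torsor and a cocharacter acting on it with positive
weights. Wang lifts the given adelic point to an adelic point of a twisted torsor by
\cite{CDX19}, and there proves strong approximation up to archimedean scaling
\cite[Proposition 2.1]{Wang26}. That step uses Weil restriction to $\QQ$, a ramified
cover which equalizes the weights, a convexity argument, and two applications of a purity
theorem with sign conditions for affine space \cite[Proposition 4.6]{CX18b}.

We keep Wang's starting point, but use no strong approximation theorem of any kind. Two
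points $a$ and $b$ in Cox coordinates, with $b$ general, span a \emph{weighted line}
\[
(s:t)\longmapsto (a_\rho s^{n_\rho}+b_\rho t^{n_\rho})_\rho ,
\]
which is a complete rational curve in $U$. Any rational point $a$ satisfies all but
finitely many of the required local conditions, and $b$ can be chosen to satisfy the
others. Weak approximation on the curve then gives a point satisfying all of them. All
places are treated alike, and no integrality is ever required on the torsor.

The ingredients have the following sources. Using a second point to repair the bad places
of a first one is Wei's idea for lines in affine space \cite[Lemma 2.1]{Wei21}, which
Chen adapted to $\PP^n$ in \cite{Chen24}. Zhang \cite{Zha26a,Zha26b} uses complete
rational curves in the same way to deduce purity from weak approximation on certain
complete intersections and del Pezzo varieties; see \cite[Lemma 3.1]{Zha26b}. Wang
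\cite[Lemma 5.1]{Wang26} joins any two points by curves like ours with an additional
middle term, and applies them to chain equivalence of rational points rather than to
approximation. Our contribution is the observation that weighted lines alone give the
approximation statement (Lemma \ref{line} and Proposition \ref{approx}).

We use the following conventions. A variety is a separated integral scheme of finite type
over a field $k$, and $\Gamma=\Gal(\bar k/k)$. A toric variety contains a $k$-torus $T$,
not necessarily split, as a dense open subset, and the translation action of $T$ extends
to it. We refer to \cite{CLS11} for fans. We put
$\Br_1(U)=\ker(\Br(U)\to\Br(U_{\bar k}))$. When $k$ is a number field with adele ring
$\A_k$, the set $U(\A_k)^{\Br_1(U)}$ consists of the adelic points $(x_v)_v$ such that
\[
\sum_v \mathrm{inv}_v\,\xi(x_v)=0 \qquad\text{for all } \xi\in\Br_1(U).
\]
It contains $U(k)$. Fix a separated model $\mathcal U$ of $U$ of finite type over
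$\OO_k[1/m]$ for some $m$. A \emph{basic open set} of $U(\A_k)$ is a product
$\prod_v W_v$ over all places, where $W_v\subset U(k_v)$ is open and
$W_v=\mathcal U(\OO_v)$ for almost all $v$. These sets form a basis of the adelic
topology.

\section{Some geometry of toric varieties}

In this section $k$ is any field of characteristic $0$. We view a finite-dimensional
$k$-vector space $E$ as an affine space. A positive grading $E=\bigoplus_{d\geq1}E_d$
defines a morphism
\[
\Aff^1\times E\longrightarrow E,\qquad t*\sum_d z_d=\sum_d t^d z_d .
\]
It restricts to a linear action of $\Gm$ on $E$, and $0*z=0$ for all $z$.

\begin{definition}
A morphism $f:V\to U$ of $k$-varieties is \emph{conical} if $V$ is a $\Gm$-stable open
subset of a positively graded vector space $E$ with
$\mathrm{codim}(E\setminus V,E)\geq2$, and $f(t*z)=f(z)$ for $t\in\Gm$ and $z\in V$.
\end{definition}

\begin{lem}\label{line}
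Let $f:V\to U$ be conical and let $a\in V(k)$. There is a dense open subset
$V_a\subset V$ such that for every $b\in V_a(k)$ the formula
\[
g(s:t)=f(s*a+t*b)
\]
defines a $k$-morphism $g:\PP^1\to U$. It satisfies $g(1:0)=f(a)$ and $g(0:1)=f(b)$.
\end{lem}

\begin{proof}
Put $F=E\setminus V$, and let $V_a$ be the complement in $E$ of the closure of the image
of
\[
\Aff^1\times F\longrightarrow E,\qquad (s,z)\longmapsto z-s*a .
\]
It is dense because $\dim(\Aff^1\times F)<\dim E$, and taking $s=0$ shows that
$V_a\subset V$.

Let $b\in V_a(k)$ and put $h(s,t)=s*a+t*b$. Then $h(s,1)\in V$ for all $s\in\bar k$ by
the definition of $V_a$, and $h(1,0)=a\in V$. Since $h(rs,rt)=r*h(s,t)$ and $f$ is
conical, $h$ maps $\Aff^2\setminus\{0\}$ into $V$ and $f\circ h$ is invariant under
scalars. So $f\circ h$ factors through $\PP^1$.
\end{proof}

The next proposition is known. It is Cox's construction \cite{Cox95} together with a
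positive relation among the rays, as in \cite[Proposition 4.1 and Lemma 4.2]{Wang26};
such relations already appear in \cite{Chen24} and \cite{WXZ26}. We include the proof.

\begin{prop}\label{cox}
Let $X$ be a smooth toric $k$-variety with torus $T$ such that $H^0(X,\OO_X)=k$. There
are a conical morphism $q:Y\to X$, a $k$-torus $Q$ acting on $Y$ and a homomorphism
$\pi:Q\to T$ with the following properties.
\begin{enumerate}
\item $H^1(k,Q)=0$.
\item $q(ez)=\pi(e)\cdot q(z)$ for $e\in Q$ and $z\in Y$.
\item $q$ is a torsor under the group of multiplicative type $S=\ker\pi$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be the cocharacter lattice of $T_{\bar k}$ and $\Delta$ the fan of $X_{\bar k}$,
which is stable under $\Gamma$. Write $X_\sigma$ for the affine chart attached to
$\sigma\in\Delta$, $I$ for the set of rays, and $u_\rho\in N$ for the primitive generator
of $\rho\in I$.

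A character which is non-negative on all the $u_\rho$ is regular on $X_{\bar k}$, and is
therefore trivial. By Farkas' lemma, every element of $N\otimes\QQ$ is a non-negative
rational combination of the $u_\rho$. Apply this to $-\sum_\rho u_\rho$ and clear
denominators to get
\begin{equation}\label{relation}
\sum_{\rho\in I}n_\rho u_\rho=0\qquad\text{with integers } n_\rho>0 .
\end{equation}
Replacing $(n_\rho)_\rho$ by the sum of its finitely many $\Gamma$-conjugates, we may
assume that $n_\rho$ depends only on the $\Gamma$-orbit of $\rho$.

Let $E$ be the finite \'etale $k$-algebra attached to the $\Gamma$-set $I$, and let $Q$
be its torus of units. Thus $E_{\bar k}=\Aff^I$ and $Q_{\bar k}=\Gm^I$, and (1) is
Hilbert's Theorem 90. The algebra $E$ is a product of fields, one for each orbit in $I$.
Give degree $n_\rho$ to the factor belonging to the orbit of $\rho$, so that
$t*z=(t^{n_\rho}z_\rho)_\rho$. The homomorphism
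\[
\pi:Q\longrightarrow T,\qquad (z_\rho)_\rho\longmapsto\prod_{\rho\in I}u_\rho(z_\rho)
\]
is defined over $k$, and it is surjective because the $u_\rho$ span $N\otimes\QQ$. By
\eqref{relation}, the element $(t^{n_\rho})_\rho$ lies in $S$ for every $t\in\Gm$.

For a cone $\sigma\in\Delta$ with set of rays $J$, put
$Y_\sigma=\Aff^J\times\Gm^{I\setminus J}\subset E_{\bar k}$. The union of the $Y_\sigma$
is $\Gamma$-stable, so it defines a $Q$-stable open subset $Y\subset E$ over $k$. This
subset contains every point with at most one zero coordinate, so
$\mathrm{codim}(E\setminus Y,E)\geq 2$. It remains to extend $\pi$ to a morphism
$q:Y\to X$ satisfying (2) and (3), since (2) then shows that $q$ is conical.

We work over $\bar k$. As $X$ is smooth, $(u_\rho)_{\rho\in J}$ extends to a basis of
$N$. This identifies $T\subset X_\sigma$ with $\Gm^J\times T'\subset\Aff^J\times T'$ for
a torus $T'$, and
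\[
\pi(z,w)=(\alpha(w)z,\beta(w))\qquad\text{for }(z,w)\in\Gm^J\times\Gm^{I\setminus J},
\]
where $\alpha$ and $\beta$ are homomorphisms and $\beta$ is surjective. The same formula
defines $q_\sigma:Y_\sigma\to X_\sigma$. In the coordinates $(\alpha(w)z,w)$ this map is
$\mathrm{id}\times\beta$ and $S$ is $1\times\ker\beta$, so $q_\sigma$ is an $S$-torsor.
The $q_\sigma$ agree on the dense subset $Q$, so they glue to a morphism $q$. The formula
gives $q_\sigma^{-1}(X_\tau)=Y_\tau$ for each face $\tau$ of $\sigma$. Since
$X_\sigma\cap X_{\sigma'}=X_{\sigma\cap\sigma'}$, it follows that
$q^{-1}(X_\sigma)=Y_\sigma$ for all $\sigma$, and $q$ is an $S$-torsor. Finally, $q$
commutes with $\Gamma$ and satisfies (2), because both statements hold on $Q$.
\end{proof}

\section{Strong approximation for open subsets of toric varieties}

From now on $k$ is a number field. The following proposition contains all the
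approximation in the proof of Theorem \ref{main}.

\begin{prop}\label{approx}
Let $f:V\to U$ be conical and let $W=\prod_vW_v$ be a basic open set of $U(\A_k)$. If
$W_v$ meets $f(V(k_v))$ for every place $v$, then $W$ contains a point of $U(k)$.
\end{prop}

\begin{proof}
Pick any $a\in V(k)$, and let $V_a$ be as in Lemma \ref{line}. The rational point $f(a)$
is integral at almost all places, so there is a non-empty finite set $\Sigma$ of places
such that
\[
f(a)\in W_v\qquad\text{for all } v\notin\Sigma .
\]
For $v\in\Sigma$ the set $f^{-1}(W_v)$ is open and non-empty in the vector space
$E(k_v)$. It is therefore Zariski dense, and meets $V_a(k_v)$ in a non-empty open set. By
weak approximation for $E$, there is $b\in V_a(k)$ such that
\[
f(b)\in W_v\qquad\text{for all } v\in\Sigma .
\]

Let $g:\PP^1\to U$ be the morphism given by Lemma \ref{line}. The open subset
$g^{-1}(W_v)$ of $\PP^1(k_v)$ is non-empty for every $v$, since it contains $(1:0)$ if
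$v\notin\Sigma$ and $(0:1)$ if $v\in\Sigma$. For almost all $v$ it is the whole of
$\PP^1(k_v)$, because $g$ extends to a morphism $\PP^1_{\OO_v}\to\mathcal U$ and
$\PP^1(k_v)=\PP^1(\OO_v)$. Weak approximation for $\PP^1$ now gives $p\in\PP^1(k)$ with
$g(p)\in W_v$ for all $v$.
\end{proof}

The Brauer--Manin condition enters only through the following standard fact, which is
one direction of \cite[Proposition 3.1]{HS13}.

\begin{prop}\label{duality}
Let $U$ be a smooth geometrically integral $k$-variety and let $P\to U$ be a torsor under
a $k$-group $S$ of multiplicative type. For every $(x_v)_v\in U(\A_k)^{\Br_1(U)}$ there is
a class in $H^1(k,S)$ whose image in $H^1(k_v,S)$ is the class of the fibre $P_{x_v}$ for
every place $v$.
\end{prop}

This is Poitou--Tate duality for $S$. Indeed, if $\widehat S$ is the character module,
then the cup products of $[P]$ with elements of $H^1(k,\widehat S)$ lie in $\Br_1(U)$.
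So the family $([P_{x_v}])_v$, which is unramified almost everywhere, is orthogonal to
$H^1(k,\widehat S)$, and hence comes from a global class.

We now prove Theorem \ref{main}, in the form \cite[Theorem 3.3]{WXZ26} which allows $X$
to be singular. We write $X^{\sm}$ for the smooth locus.

\begin{thm}\label{normal}
Suppose that $X$ is a normal toric $k$-variety with $H^0(X,\OO_X)=k$, and that
$U\subset X^{\sm}$ is open with $\mathrm{codim}(X\setminus U,X)\geq2$. Then $U(k)$ is
dense in $U(\A_k)^{\Br_1(U)}$.
\end{thm}

\begin{proof}
By normality, the toric variety $X^{\sm}$ has the same regular functions as $X$. So we
may assume that $X$ is smooth, and take $q:Y\to X$ as in Proposition \ref{cox}. Let
$W=\prod_vW_v$ be a basic open set containing a point $(x_v)_v\in U(\A_k)^{\Br_1(U)}$.

Fix embeddings $\bar k\subset\bar k_v$. Proposition \ref{duality}, applied to
$q^{-1}(U)\to U$, gives a cocycle $(c_\gamma)_{\gamma\in\Gamma}$ with values in
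$S(\bar k)$ and points $z_v\in Y(\bar k_v)$ such that
\[
q(z_v)=x_v\qquad\text{and}\qquad
\gamma(z_v)=c_\gamma z_v\quad\text{for all }\gamma\in\Gal(\bar k_v/k_v).
\]
Since $H^1(k,Q)=0$, there is $e\in Q(\bar k)$ with $\gamma(e)=c_\gamma e$ for all
$\gamma\in\Gamma$. Then $\pi(e)\in T(k)$ and $e^{-1}z_v\in Y(k_v)$. The $k$-morphism
\[
f:Y\longrightarrow X,\qquad z\longmapsto\pi(e)\cdot q(z)
\]
sends $e^{-1}z_v$ to $x_v$. Putting $V=f^{-1}(U)$, we get $x_v\in W_v\cap f(V(k_v))$ for
every $v$.

As a translate of $q$, the morphism $f$ is conical and flat. By flatness it maps points
of codimension at most $1$ to points of codimension at most $1$, and these lie in $U$.
Hence $\mathrm{codim}(Y\setminus V,Y)\geq 2$, and $f:V\to U$ is again conical.
Proposition \ref{approx} shows that $W$ contains a point of $U(k)$.
\end{proof}

\begin{remark}
If $X$ is smooth and proper and $T$ is split, then $S$ is a split torus and
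$H^1(k_v,S)=0$ for all $v$. One can then take $e=1$, and the proof shows that $U(k)$ is
dense in $U(\A_k)$ without using Proposition \ref{duality}.
\end{remark}

\begin{remark}
Proposition \ref{approx} does not require $U$ to be toric. The twisted torsors produced
by descent in \cite[\S3]{Wang26} are conical, so it can also replace
\cite[Proposition 2.1]{Wang26} in the proof of Wang's more general theorem
\cite[Theorem 1.5]{Wang26}.
\end{remark}

\begin{thebibliography}{WXZ26}

\bibitem[CDX19]{CDX19}
Y.~Cao, C.~Demarche and F.~Xu,
\emph{Comparing descent obstruction and Brauer--Manin obstruction for open varieties},
Trans. Amer. Math. Soc. \textbf{371} (2019), 8625--8650.

\bibitem[CH20]{CH20}
Y.~Cao and Z.~Huang,
\emph{Arithmetic purity of strong approximation for semi-simple simply connected groups},
Compos. Math. \textbf{156} (2020), 2628--2649.

\bibitem[Che24]{Chen24}
S.~Chen,
\emph{Arithmetic purity of strong approximation for complete toric varieties},
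Math. Z. \textbf{306} (2024), Paper No.~23.

\bibitem[CLS11]{CLS11}
D.~A. Cox, J.~B. Little and H.~K. Schenck,
\emph{Toric varieties}, Graduate Studies in Mathematics \textbf{124},
Amer. Math. Soc., 2011.

\bibitem[CLX19]{CLX19}
Y.~Cao, Y.~Liang and F.~Xu,
\emph{Arithmetic purity of strong approximation for homogeneous spaces},
J. Math. Pures Appl. \textbf{132} (2019), 334--368.

\bibitem[Cox95]{Cox95}
D.~A. Cox,
\emph{The homogeneous coordinate ring of a toric variety},
J. Algebraic Geom. \textbf{4} (1995), 17--50.

\bibitem[CX18a]{CX18a}
Y.~Cao and F.~Xu,
\emph{Strong approximation with Brauer--Manin obstruction for toric varieties},
Ann. Inst. Fourier \textbf{68} (2018), 1879--1908.

\bibitem[CX18b]{CX18b}
Y.~Cao and F.~Xu,
\emph{Strong approximation with Brauer--Manin obstruction for groupic varieties},
Proc. Lond. Math. Soc. \textbf{117} (2018), 727--750.

\bibitem[HS13]{HS13}
D.~Harari and A.~N. Skorobogatov,
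\emph{Descent theory for open varieties},
in: Torsors, \'etale homotopy and applications to rational points,
London Math. Soc. Lecture Note Ser. \textbf{405}, Cambridge Univ. Press, 2013, 250--279.
Cited with the numbering of arXiv:1012.1765.

\bibitem[San26]{San26}
T.~Santens,
\emph{Manin's conjecture for integral points on toric varieties},
Proc. Lond. Math. Soc. \textbf{133} (2026), e70203.

\bibitem[Wan26]{Wang26}
Y.~Wang,
\emph{The linear positive torsor presentation and arithmetic purity of strong
approximation}, arXiv:2610.21762.

\bibitem[Wei21]{Wei21}
D.~Wei,
\emph{Strong approximation for a toric variety},
Acta Math. Sin. (Engl. Ser.) \textbf{37} (2021), 95--103.

\bibitem[Wit18]{Wit18}
O.~Wittenberg,
\emph{Rational points and zero-cycles on rationally connected varieties over number
fields}, in: Algebraic geometry: Salt Lake City 2015,
Proc. Sympos. Pure Math. \textbf{97.2}, Amer. Math. Soc., 2018, 597--635.

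\bibitem[WXZ26]{WXZ26}
D.~Wei, F.~Xu and Y.~Zhu,
\emph{Arithmetic purity of strong approximation for toric varieties with constant global
sections}, arXiv:2608.28204.

\bibitem[Zha26a]{Zha26a}
C.~Zhang,
\emph{Arithmetic purity of strong approximation for complete intersections of large
dimension}, arXiv:2608.27027.

\bibitem[Zha26b]{Zha26b}
C.~Zhang,
\emph{Arithmetic purity of strong approximation for certain del Pezzo varieties},
arXiv:2612.19883.

\end{thebibliography}

\end{document}
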